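\documentclass[twoside,10pt]{amsart}
\usepackage{enumerate,amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\mD{\mathcal{D}}
\def\mH{\mathcal{H}}
\def\mJ{\mathcal{J}}
\def\fA{\mathfrak{A}}
\def\ep{\epsilon}
\def\vp{\varphi}
\def\ii{{\rm i}}
\newcommand{\cte}{{\rm const}\,}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}[section]
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\newtheorem*{thI}{Theorem I}
\newtheorem*{thII}{Theorem II}
\newtheorem*{thIII}{Theorem III}
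\numberwithin{equation}{section}

\begin{document}

\title[Density theorems and ends of dimension one half]{Density theorems for complete minimal surfaces in $\R^3$ with a set of ends of dimension one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every continuous map from a Riemann surface to $\R^3$ is a uniform limit of continuous maps which are complete conformal minimal immersions outside a closed set of Hausdorff dimension at most $1/2$. This set can be kept away from any compact set where the map was already a conformal minimal immersion. We also give a proper version in minimally convex domains.

In particular, there are complete bounded minimal surfaces on which every bounded holomorphic function is constant. A removable singularity theorem shows that the exponent $1/2$ is optimal for immersions whose spin structure extends across the ends.

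\noindent {\em 2020 Mathematics Subject Classification. Primary 53A10; Secondary 30F20, 53C42.}
\end{abstract}

\maketitle

\section{Introduction}

The conformal type of a minimal surface limits how it can sit in space. A bounded minimal surface in $\R^3$ carries nonconstant bounded harmonic functions, so it is hyperbolic. If it is parameterized by the complement of a compact set $C$ in a compact Riemann surface, this says that $C$ has positive logarithmic capacity. If its conjugate is also well defined and bounded, then Painlev\'e's theorem forces $C$ to have positive length. This paper is concerned with the range between these two conditions.

Calabi conjectured in 1965 that no complete minimal surface is bounded. After Jorge and Xavier \cite{JX} had found complete nonflat examples in a slab, Nadirashvili \cite{N} disproved the conjecture with a complete minimal disk in a ball. Complete embedded examples of finite topology do not exist, by work of Colding and Minicozzi \cite{CM}. For immersed surfaces, three lines of later work are relevant here.

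The first concerns {\em density}. Alarc\'on, Ferrer and Mart\'in \cite{AFM} proved that complete hyperbolic minimal surfaces of finite topology are dense among minimal surfaces, and that proper ones are dense among proper minimal surfaces. Alarc\'on, Drinovec Drnov\v sek, Forstneri\v c and L\'opez \cite{ADFL1} then obtained uniform approximation on a fixed compact bordered Riemann surface. Alarc\'on and Forstneri\v c extended this to countably many boundary curves \cite{AF2} and, recently, to surfaces with symmetries \cite{AF3}.

The second concerns {\em properness}. Every convex domain contains complete proper minimal surfaces of any orientable finite topology \cite{AFM}, and of any orientable infinite topology \cite{FMM}. In \cite{ADFL2} convexity was weakened to minimal convexity, with approximation and with prescribed bordered conformal structure.

The third concerns {\em the set of ends}. The density theorem was applied in \cite{AFM} to produce a proper minimal surface with uncountably many ends. Forstneri\v c \cite{F} showed that every compact Riemann surface contains a Cantor set whose complement is a complete bounded minimal surface, and Alarc\'on \cite{A} obtained proper examples of this kind in minimally convex domains. The Cantor sets in \cite{F} have almost full measure in a rectangle, and \cite[Problem 1.3]{F} asks whether zero area is possible.

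Our aim is to extend the density theorem from minimal surfaces to all continuous maps, while keeping the conformal structure outside a set that is much smaller than a curve. A {\em gauge} is a continuous increasing function $h:[0,\infty[\,\to[0,\infty[$ with $h(0)=0$, and $\mH^h$ is the associated Hausdorff measure. The relevant condition is
\begin{equation}\label{gauge}
\liminf_{t\to0}\frac{h(t)}{\sqrt t}=0 .
\end{equation}
For example, if $h(t)=\sqrt t/\log(1/t)$ near $0$, then $\mH^h(C)=0$ implies $\dim C\le 1/2$. Our main result is the following (Section \ref{sec:density}, Theorem \ref{teo1}).

\begin{thA}[\bf Density theorem]
Let $\overline M$ be an open, compact, or compact bordered Riemann surface with interior $M$, and let $h$ be a gauge satisfying \eqref{gauge}. Every continuous map $F:\overline M\to\R^3$ can be uniformly approximated by continuous maps $X:\overline M\to\R^3$ which are complete conformal minimal immersions on $M-C$, where $C$ is a closed totally disconnected set, depending on $X$, with $\mH^h(C)=0$. If $F$ is a conformal minimal immersion on a compact set $L$, then $C$ can be taken disjoint from $L$.
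\end{thA}

For $L=\overline M$ the set $C$ is empty, and the statement is the density theorem of \cite{AFM} in the form given in \cite{ADFL1}, whose main lemma we use. For $M$ compact it answers Forstneri\v c's question. There is also a proper version (Theorem \ref{teo2}), which includes approximation and covers all convex domains, among them $\R^3$.

\begin{thB}
Let $M'$ be a compact Riemann surface, $E\subset\R^3$ a minimally convex domain, and $h$ a gauge satisfying \eqref{gauge}. There exist a Cantor set $C\subset M'$ with $\mH^h(C)=0$ and a complete proper conformal minimal immersion $M'-C\to E$.
\end{thB}

When $\dim C<1$, every bounded holomorphic function on $M'-C$ is constant. To our knowledge, no complete bounded minimal surface with this property was known. A construction that also works for holomorphic null curves, as the one in \cite{F} does, cannot produce such a surface. Our new tool uses flux in an essential way. We fold a minimal surface back on itself along a boundary curve, and replace the crease by $n$ catenoidal ends. Each end can be cut off at conformal radius of order $n^{-2}$, which accounts for the exponent $1/2$. The model is the Jorge--Meeks surface \cite{JM} with many ends, which resembles a doubly covered flat disk.

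The exponent is not an artifact of the method. We call an immersion of $M'-C$ {\em untwisted} if the spin structure it induces extends across $C$ (Definition \ref{def:even}). In Section \ref{sec:size} we prove that sets of zero $\frac12$-dimensional measure are removable for bounded untwisted minimal immersions. This gives an exact criterion.

\begin{thC}
Let $M'$ be a compact Riemann surface and $h$ a gauge. There is a compact set $C\subset M'$ with $\mH^h(C)=0$ whose complement admits a complete, bounded, untwisted conformal minimal immersion in $\R^3$ if and only if $h$ satisfies \eqref{gauge}. The least Hausdorff dimension of a compact set whose complement admits such an immersion is $1/2$, and it is attained.
\end{thC}

We do not know whether the lower bound in Theorem C holds without the word ``untwisted''. Also, the sets $C$ are produced by the construction and are not prescribed. No condition on the dimension alone can be expected to suffice for that: the complement of the middle-thirds Cantor set carries no bounded minimal immersion (Proposition \ref{line}). This example answers \cite[Problem 1.4(A)]{AF2} in the negative.

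\section{Preliminaries}

Here we fix the notation and state the known results on minimal surfaces that will be used.

\subsection{Riemann surfaces background}

From now on $M'$ is a connected Riemann surface, open or compact, with a fixed Riemannian metric used to measure diameters. A {\em region} is a compact connected subsurface $P\subset M'$ with smooth, possibly empty, boundary. Every compact bordered Riemann surface is a region in its double.

\begin{definition}
A system of holes in a region $P$ is a finite, possibly empty, family $\mD$ of pairwise disjoint closed disks in $\Int P$ with analytic boundaries. We write
$$P(\mD)=P-\bigcup_{D\in\mD}\Int D,\qquad h(\mD)=\sum_{D\in\mD}h(\diam D).$$
\end{definition}

Each hole has the form $\{|z|\le1\}$ for a conformal coordinate $z$ defined in a neighborhood of it.

\subsection{Minimal surfaces background}

A conformal minimal immersion on a compact set means the restriction of one defined on an open neighborhood in $M'$. Its intrinsic distance is denoted by $\dist_X$. Let
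$$\fA=\{v\in\C^3-\{0\}\;|\;v_1^2+v_2^2+v_3^2=0\}.$$
A {\em null form} is a continuous $\C^3$-valued $(1,0)$-form $\Phi$ such that $\Phi/dz$ takes values in $\fA$ in every chart. A map $X$ is a conformal minimal immersion exactly when $\Phi=2\partial X$ is a holomorphic null form, and then $X=\re\int\Phi$.

\subsubsection{The spinor representation}
We refer to \cite{KS} for this formalism. For $x=(a,b)\in\C^2$ put
$$Q(x)=\big(a^2-b^2,\ \ii(a^2+b^2),\ 2ab\big),\qquad Jx=(-\overline b,\overline a).$$
The map $Q:\C^2-\{0\}\to\fA$ is the two-sheeted universal covering, so $\pi_1(\fA)=\Z_2$. The map $J$ is antilinear, $J^2=-1$, and $x$, $Jx$ are linearly independent over $\C$ if $x\ne0$. Let $Q(x,y)$ be the symmetric bilinear map with $Q(x,x)=Q(x)$. Direct computation gives
\begin{equation}\label{QJ}
Q(Jx)=-\overline{Q(x)},\qquad Q(x,Jx)\in\R^3,
\end{equation}
\begin{equation}\label{Qnorm}
\|\re Q(x)\|=\|x\|^2,\qquad \|Q(x,y)\|\le\sqrt2\,\|x\|\,\|y\|.
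\end{equation}
On an open Riemann surface the Gauss map of $X$ is a quotient $b/a$ of holomorphic functions without common zeros. Hence $2\partial X=Q(\psi)\,\omega$, where $\psi=(a,b)$ and $\omega$ is a holomorphic 1-form without zeros.

\begin{definition}\label{def:even}
Let $X$ be a conformal minimal immersion on $P(\mD)$. A hole $D=\{|z|\le1\}$ is even for $X$ if the loop $2\partial X/dz:\partial D\to\fA$ is null-homotopic.

Let $C$ be closed in a Riemann surface $M$. A conformal minimal immersion $X$ of $M-C$ is untwisted if every point of $C$ has a chart $(U,z)$ such that $2\partial X=Q(\psi)\,dz$ for a single-valued holomorphic map $\psi:U-C\to\C^2$.
\end{definition}

\begin{remark}\label{stable}
A hole is even exactly when $2\partial X$ extends over it as a null form. Inside a chart, the class of $2\partial X/dz$ in $\Z_2$ along a loop depends additively on the homology class of the loop. It is unchanged by $C^1$-small perturbations of $X$ along the loop. By the Cauchy estimates, evenness is therefore preserved by sufficiently close uniform approximation on $P(\mD)$.
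\end{remark}

\subsection{Background on approximation}

A compact set $S=K\cup\Gamma\subsetneq M'$ is {\em admissible} if $K$ is a finite disjoint union of compact domains with piecewise smooth boundary, and $\Gamma$ is a finite disjoint union of smooth arcs that meet $K$ only at their endpoints, transversally. A {\em generalized immersion} on $S$ is a pair $(X,\Phi)$ consisting of a $C^1$ map $X:S\to\R^3$ and a null form $\Phi$ along $S$, holomorphic in $\Int K$, with $\Phi=2\partial X$ on $K$ and $\re\Phi=dX$ along $\Gamma$.

\begin{thI}[{\cite[Theorem 3.6.1]{AFL}}]
Let $S$ be admissible in an open Riemann surface $W$, and assume that $W-S$ has no relatively compact component. For every generalized immersion $(X,\Phi)$ on $S$ there are conformal minimal immersions $Y:W\to\R^3$ with $(Y,2\partial Y)$ arbitrarily close to $(X,\Phi)$, uniformly on $S$.
\end{thI}

The hypothesis on $W$ always holds for a suitable neighborhood of $S$. In particular, the $C^1$ immersions given by the next two results may be assumed to extend past the boundary.

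\begin{thII}[{\cite[Lemma 4.1]{ADFL1}; see also \cite[Lemma 7.3.1]{AFL}}]
Let $X$ be a conformal minimal immersion on a region $N$, $p_0\in\Int N$, and $\ep,\lambda>0$. There is a conformal minimal immersion $Y$ on $N$ with $\|Y-X\|<\ep$ on $N$ and $\dist_Y(p_0,\partial N)>\lambda$.
\end{thII}

A domain $E\subset\R^3$ is {\em minimally convex} if it has a smooth exhaustion function $\rho$ such that the sum of the two smallest eigenvalues of its Hessian is everywhere positive. We take $\rho$ to be a Morse function. Convex domains are minimally convex.

\begin{thIII}[{\cite[Lemma 3.7]{ADFL2}}]
Let $E$ and $\rho$ be as above, $X:N\to E$ a conformal minimal immersion on a region, $K\subset\Int N$ compact, $p_0\in\Int N$, and $\ep,\lambda>0$. There is a conformal minimal immersion $Y:N\to E$, $\ep$-close to $X$ in $C^1(K)$, such that $\rho\circ Y>\lambda$ on $\partial N$, $\rho\circ Y>\rho\circ X-\ep$ on $N$, and $\dist_Y(p_0,\partial N)>\lambda$.
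\end{thIII}

\section{A Mergelyan type Lemma}

We first approximate a continuous map by a minimal immersion defined near the edges of a triangulation. Cutting a disk along arcs by means of Theorem I is an idea of Forstneri\v c \cite{F}. At this stage the holes may cover almost all of the surface.

\begin{lemma}\label{mergelyan}
Let $P$ be a region and $F:P\to\R^3$ a continuous map. Assume that $F$ agrees on a compact set $L\subset P$ with a conformal minimal immersion $X_0$ defined near $L$. Let $O_1,\ldots,O_q$ be nonempty open subsets of $P-L$, and $\ep>0$. Then there exist a system of holes $\mD$ and a conformal minimal immersion $X$ on $P(\mD)$ such that:
\begin{enumerate}[\rm (L\ref{mergelyan}.a)]
\item the holes are disjoint from $L$, and each $O_i$ contains one of them;
\item $\diam F(D)<\ep$ for all $D\in\mD$;
\item $\|X-F\|<\ep$ on $P(\mD)$;
\item if $2\partial X_0$ agrees near $L$ with a null form $\Phi_0$ defined on $P$, then all the holes are even.
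\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta=\ep/10$. Let $V$ be a neighborhood of $L$ in $P$ on which $X_0$ is defined and $\|X_0-F\|<\eta$. In case (L\ref{mergelyan}.d) we also require $2\partial X_0=\Phi_0$ on $V$. Take a smooth triangulation of $P$ so fine that $F$ oscillates less than $\eta$ on each triangle, the triangles meeting $L$ lie in $V$, and each $O_i$ contains a triangle.

Let $K$ be the union of the triangles meeting $L$ and of small closed coordinate disks centered at all the vertices. Let $\Gamma$ consist of the parts of the edges outside $K$. Then $S=K\cup\Gamma$ is admissible. On the triangles meeting $L$, and on the disks at their vertices, we take the immersion $X_0$. On the disk at any other vertex $p$ we take $F(p)+\re(vz)$ with $v\in\fA$.

Along an arc $\gamma$ of $\Gamma$, a generalized immersion amounts to a regular curve $c$ in $\R^3$ and a field $\nu\perp c'$ with $\|\nu\|=\|c'\|$, through the formula $\Phi(\gamma')=c'-\ii\nu$. We choose $(c,\nu)$ to continue the data already given near the two endpoints, with $c$ in the ball of radius $3\eta$ centered at a value of $F$ on $\gamma$. This defines $(X,\Phi)$ on $S$, with $\|X-F\|<5\eta$ on $S\cap P$.

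In case (L\ref{mergelyan}.d), deform $\Phi_0$ near the vertices so that $\Phi_0=\Phi$ on $K\cap P$. Along each arc, $\Phi(\gamma')$ and $\Phi_0(\gamma')$ are then paths in $\fA\cong\R^+\times SO(3)$ with the same endpoints. Giving $\nu$ one extra full turn around $c'$ changes the homotopy class of the first path. So we can make the two paths homotopic, and then $\Phi$ extends to a null form on $P$.

By Theorem I we may replace $(X,\Phi)$ by a conformal minimal immersion on a neighborhood of $S$. The components of $P-S$ are open disks, one in each triangle disjoint from $L$. A sufficiently large closed analytic disk in each of them gives the required system $\mD$.
\end{proof}

\section{Folding Lemma}

The next lemma extends a minimal surface into a hole without moving it appreciably in space. The extension retraces a collar of the boundary in the opposite direction. The price is a row of $n$ new holes of radius comparable to $n^{-2}$.

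\begin{lemma}\label{fold}
Let $X$ be a conformal minimal immersion on $N=P(\mD)$, and let $D=\{|z|\le1\}$ be one of the holes. Assume that the coordinate $z$ covers a closed disk $\{|z|\le e^\tau\}\subset\Int P$ which meets no other hole. For $0<\tau'<\tau$, extend $X$ to a continuous map $X^*$ on $N^*=N\cup\{e^{-\tau'}\le|z|\le1\}$ by
$$X^*(z)=X(1/\overline z),\qquad e^{-\tau'}\le|z|\le1 .$$
Then, for any $\ep>0$, there is $c>0$ with the following property. For every sufficiently large $n$ there exists a conformal minimal immersion $Y$ on
$$N^*_n=N^*-\bigcup_{\zeta^n=1}\{|z-\zeta|<c/n^2\}$$
such that:
\begin{enumerate}[\rm (L\ref{fold}.a)]
\item $\|Y-X^*\|<\ep$ on $N^*_n$;
\item the $n$ holes $\{|z-\zeta|\le c/n^2\}$ are even for $Y$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Lemma \ref{fold}}

\subsubsection{Preparing the deformation}
Put $A=\{e^{-\tau}<|z|<e^\tau\}$. Let $W$ be the open surface obtained by adding thin open collars to the region $N\cup\overline A$. Apply Theorem I to the union of $N$ and a small closed disk in $A-N$, on which we place a piece of Enneper's surface. This allows us to assume that $X$ is defined on $W$ and is not flat. Write
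$$2\partial X=Q(\psi)\,\omega\quad\text{on }W,$$
with $\psi$ and $\omega$ holomorphic and without zeros. In this proof, `$\cte$' denotes constants that depend only on data fixed independently of $n$, $c$ and the number $\sigma$ introduced below.

Choose a bouquet of Jordan curves $\gamma_1,\ldots,\gamma_\ell$ in $N-\overline A$ which is a deformation retract of $W$, and define
$$\mathcal P(\Psi)=\Big(\re\int_{\gamma_i}Q(\Psi)\,\omega\Big)_{i=1,\ldots,\ell}\in\R^{3\ell}.$$
Then $\mathcal P(\psi)=0$. These periods will be handled by the usual device (compare \cite{AFM,AF1}), which is not needed if $\ell=0$.

\begin{claim}\label{spray}
There are holomorphic maps $g_1,\ldots,g_{3\ell}:W\to\C^2$ such that, for $\psi_t=\psi+\sum t_jg_j$, the map $\R^{3\ell}\ni t\mapsto\mathcal P(\psi_t)$ has invertible differential at $0$.
\end{claim}

\begin{proof}
The derivative of $\mathcal P$ at $\psi$ in a direction $g$ has components $2\re\int_{\gamma_i}Q(\psi,g)\,\omega$. Take $g=u\psi$, where $u$ is a continuous complex function on the bouquet, supported in an arc of $\gamma_i$ that misses the base point. Only the $i$-th component is affected, and it takes every value in $\R^3$. Otherwise there would be $v\in\R^3-\{0\}$ with $v\cdot Q(\psi)=0$ on the arc, hence on $W$, and $X$ would be flat. So there are $3\ell$ continuous directions with independent derivatives. By Mergelyan's theorem for functions we may approximate them on the bouquet by holomorphic maps on $W$.
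\end{proof}

\subsubsection{The deformation in the annulus}
Write $z=e^{-\ii w}$. Then $A$ is covered by the strip $|\im w|<\tau$, the upper half of the strip corresponds to $N$, and $z\mapsto1/\overline z$ becomes $w\mapsto\overline w$. On the closed strip we have $\omega=m^2\,dw$, where $m$ has no zeros and $m(w+2\pi)=\pm m(w)$.

Let $H$ be the Hilbert space of holomorphic maps $f:A\to\C^2$ such that $mf$ is square integrable over one period of the strip, with that $L^2$ norm. For $f\in H$ expand
$$\vp=mf=\sum_k\vp_k\,e^{\ii kw},$$
where $k$ runs over $\Z$ or over $\Z+\frac12$, according to the sign above. Put
$$(\mJ\vp)(w)=J\big(\vp(\overline w)\big)=\sum_k(J\vp_{-k})\,e^{\ii kw}.$$

\begin{claim}\label{ode}
For each $n\ge1$ there is a real-linear operator $\vp\mapsto\delta=\delta_n[\vp]$ on the space $mH$ such that:
\begin{enumerate}[\rm ({A}1)]
\item $\mJ\delta-\ii\delta-\frac2n\,\delta'=\vp$;
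\item $\|\delta\|_{L^2}\le 8n^2\,\|\vp\|_{L^2}$;
\item if $\vp^n\to\vp$ in $L^2$, then $\delta_n[\vp^n]\to\frac12(\ii\vp-\mJ\vp)$ uniformly on every narrower strip.
\end{enumerate}
\end{claim}

\begin{proof}
Write $s=2k/n$. Equation (A1) says that $J\delta_{-k}-\ii(1+s)\delta_k=\vp_k$ for all $k$. We define
\begin{equation}\label{delta}
\delta_k=\frac{\ii(1-s)\,\vp_k-J\vp_{-k}}{2-s^2}.
\end{equation}
Since $\sqrt2$ is irrational, $n^2(2-s^2)=2n^2-(2k)^2$ is a nonzero integer. We have
$$J\delta_{-k}=\frac{\vp_k-\ii(1+s)J\vp_{-k}}{2-s^2},\qquad
-\ii(1+s)\delta_k=\frac{(1-s^2)\vp_k+\ii(1+s)J\vp_{-k}}{2-s^2},$$
and the sum of these is $\vp_k$.

The quotient $(2+|s|)/|2-s^2|$ is at most $3$ if $|s|\le1$ or $|s|\ge2$. If $1<|s|<2$, it is at most $4n^2$, and $4n^2\le16k^2$. Therefore
$$\|\delta_k\|\le\min\{4n^2,\,3+16k^2\}\cdot\max\{\|\vp_k\|,\|\vp_{-k}\|\}.$$
The functions $e^{\ii kw}$ are orthogonal, and their norms are even in $k$. Thus the first bound gives (A2). In (A3), for any $\tau_1<\tau$ the coefficients of $\vp^n$ are $O(e^{-\tau_1|k|})$, uniformly in $n$. The second bound then lets us pass to the limit in \eqref{delta} by dominated convergence.
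\end{proof}

For $f\in H$ define
$$P_nf=\kappa_n\,\frac{\delta_n[mf]}{m},\qquad\text{where}\quad\kappa_n=\cot\frac{nw}2+\ii=\frac{2\ii}{1-z^n}.$$
This is a single-valued meromorphic map on $A$, with poles at most at the $n$-th roots of unity. The purpose of the linear equation (A1) is that it solves the period problem at all these points at once.

\begin{claim}\label{residues}
For every $f\in H$, all the residues of $Q(f+P_nf)\,\omega$ in $A$ are real.
\end{claim}

\begin{proof}
By (A1), $m(f+P_nf)=\mJ\delta-\frac2n\delta'+\delta\cot\frac{nw}2$. The poles $w_j=2\pi j/n$ are real, and $\cot\frac{nw}2=\frac{2}{n(w-w_j)}+O(w-w_j)$. The terms containing $\delta'(w_j)$ cancel, and we get
$$m(f+P_nf)=\frac{2\,\delta(w_j)}{n\,(w-w_j)}+J\big(\delta(w_j)\big)+O(w-w_j).$$
So the residue is $\frac4n\,Q\big(\delta(w_j),J\delta(w_j)\big)$, which is real by \eqref{QJ}.
\end{proof}

\subsubsection{The global deformation}
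Let $\chi:W\to[0,1]$ be smooth, equal to $1$ where $|z|\le e^{\tau/3}$ and to $0$ outside $\{|z|<e^{2\tau/3}\}$. Integration against a Cauchy kernel of the open surface $W$ gives a linear operator $T$, defined on smooth $(0,1)$-forms $\alpha$ supported in $\{e^{\tau/3}\le|z|\le e^{2\tau/3}\}$, such that
$$\overline\partial\,T\alpha=\alpha\ \text{ on }W,\qquad\sup_{N\cup\overline A}\|T\alpha\|\le\cte\sup\|\alpha\|.$$
For $f\in H$ the map
$$R_nf=(1-\chi)\,P_nf+T(P_nf\;\overline\partial\chi)$$
is holomorphic on $A$. We have $|\kappa_n|\le\cte e^{-n\tau/3}$ for $|z|\ge e^{\tau/3}$. So (A2) and the mean value inequality give
\begin{equation}\label{small}
\|R_nf\|_H+\sup_{N\cup\overline A}\|T(P_nf\;\overline\partial\chi)\|\le\cte\,n^2e^{-n\tau/3}\,\|f\|_H .
\end{equation}
Hence the real-linear operator $I+R_n$ on $H$ is invertible for large $n$, and its inverse tends to $I$ in norm. For $\|t\|\le1$ put
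$$f_{n,t}=(I+R_n)^{-1}(\psi_t|_A),\qquad
\Psi_{n,t}=\psi_t+\chi\,P_nf_{n,t}-T(P_nf_{n,t}\;\overline\partial\chi).$$
The map $\Psi_{n,t}$ is meromorphic on the neighborhood $W_0=W-\{|z|\le e^{-\tau}\}$ of $N^*$, with poles at most at the roots of unity. The definition of $f_{n,t}$ gives
\begin{equation}\label{onA}
\Psi_{n,t}=f_{n,t}+P_nf_{n,t}\quad\text{on }A.
\end{equation}
By \eqref{small}, $\Psi_{n,t}\to\psi_t$ on $N-A$, uniformly in the point and in $t$. So the continuous maps $t\mapsto\mathcal P(\Psi_{n,t})$ converge uniformly to $t\mapsto\mathcal P(\psi_t)$. Claim \ref{spray} and Brouwer degree provide $t_n\to0$ with $\mathcal P(\Psi_{n,t_n})=0$ for all large $n$. We write $\Psi_n=\Psi_{n,t_n}$.

The homology of $W_0-\{z^n=1\}$ is generated by the curves $\gamma_i$ and by small loops around the punctures. By \eqref{onA} and Claim \ref{residues}, the form $Q(\Psi_n)\omega$ has no real periods. Fix $p\in N-A$. Then
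$$Y_n=X(p)+\re\int_pQ(\Psi_n)\,\omega$$
is well defined on $W_0-\{z^n=1\}$.

\subsubsection{The immersion $Y$ solving Lemma \ref{fold}}
Put $\vp=m\psi$, $\vp^n=mf_{n,t_n}$ and $\delta^n=\delta_n[\vp^n]$. Then $\vp^n\to\vp$ in $L^2$. By \eqref{onA} and (A3),
\begin{equation}\label{limits}
m\Psi_n=\vp^n+\kappa_n\delta^n,\qquad\vp^n\to\vp,\qquad\delta^n\to\tfrac12(\ii\vp-\mJ\vp),
\end{equation}
with uniform convergence for $|\im w|\le\tau'$. Note that $\kappa_n\to0$ above the real axis and $\kappa_n\to2\ii$ below it. So, for any $\sigma\in\,]0,\tau'[$:
\begin{enumerate}[\rm ({B}1)]
\item $\Psi_n\to\psi$ uniformly on $N-\{|z|<e^\sigma\}$, and hence $Y_n\to X$ there;
\item $m\Psi_n\to-\ii\,\mJ\vp$ uniformly for $-\tau'\le\im w\le-\sigma$, and hence $dY_n\to dX^*$ there.
\end{enumerate}
For the last assertion we used \eqref{QJ}, which gives $Q(-\ii\mJ\vp)\,dw=\overline{Q(\vp(\overline w))}\,dw=2\partial X^*$.

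\medskip\noindent{\bf $Y_n$ is an immersion.} On the real axis, the vectors $\vp$ and $\frac12(\ii\vp-J\vp)$ are linearly independent over $\C$. By \eqref{limits}, so are $\vp^n$ and $\delta^n$ in a fixed thin strip, for all large $n$. Thus $\Psi_n$ has no zeros in that strip, whatever the value of $\kappa_n$. By (B1) and (B2), it has none in the rest of $N^*$.

\medskip\noindent{\bf Item (L\ref{fold}.a):} Let $d(w)$ be the distance from $w$ to $\frac{2\pi}n\Z$. Since $|\kappa_n|\le\cte(1+1/(nd))$, \eqref{limits} gives
\begin{equation}\label{metric}
\|dY_n\|\le\cte\Big(1+\frac1{n^2d(w)^2}\Big)|dw|,\qquad|\im w|\le\tau'.
\end{equation}
In particular, the segment $\{\re w=\pi/n,\ |\im w|\le\sigma\}$ has $Y_n$-length at most $\cte\sigma$. As $X^*$ is Lipschitz, (B1) and (B2) imply
$$\limsup_{n\to\infty}\ \sup_{N^*-\{|\im w|<\sigma\}}\|Y_n-X^*\|\le\cte\sigma .$$
Now consider a point $w$ of $N^*_n$ with $|\im w|<\sigma$. For large $n$ we have $d(w)\ge c/(2n^2)$. Move vertically from $w$, away from the real axis, until $|\im w|=\sigma$. After a displacement $y$, the squared distance to $\frac{2\pi}n\Z$ is at least $d(w)^2+y^2$. By \eqref{metric}, the $Y_n$-length of this segment is at most
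$$\cte\Big(\sigma+\frac1{n^2}\int_0^\infty\frac{dy}{d(w)^2+y^2}\Big)\le\cte\Big(\sigma+\frac1c\Big).$$
Therefore $\limsup_n\sup_{N_n^*}\|Y_n-X^*\|\le\cte(\sigma+1/c)$. We choose $\sigma$ small and $c$ large, and take $Y=Y_n$.

\medskip\noindent{\bf Item (L\ref{fold}.b):} Near a root of unity $\omega/dz$ has a holomorphic square root $\mu$, and $2\partial Y/dz=Q(\mu\Psi_n)$ with $\mu\Psi_n$ single-valued. So the hole is even. This completes the proof of Lemma \ref{fold}. \qed

\section{Joining together folding and completeness}

By folding back and forth we can extend a surface as deep into a hole as we wish. Its image stays close to the original boundary curve.

\begin{lemma}\label{shrink}
Let $X$ be a conformal minimal immersion on $P(\mD)$, $h$ a gauge satisfying \eqref{gauge}, and $\ep>0$. There exist a system of holes $\mD'$ and a conformal minimal immersion $Y$ on $P(\mD')$ such that:
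\begin{enumerate}[\rm (L\ref{shrink}.a)]
\item each hole of $\mD'$ lies in the interior of a hole of $\mD$, and each hole of $\mD$ contains at least two holes of $\mD'$;
\item $h(\mD')<\ep$;
\item $\|Y-X\|<\ep$ on $P(\mD)$;
\item $Y(D\cap P(\mD'))$ lies in the $\ep$-neighborhood of $X(\partial D)$, for all $D\in\mD$;
\item if all the holes of $\mD$ are even for $X$, then all those of $\mD'$ are even for $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The error at each step below can be made arbitrarily small on the domain of the preceding step. So we may treat the holes one after another, and it is enough to consider a single $D\in\mD$.

Rescale its coordinate so that $D=\{|z|\le e^{2\tau_0}\}$. Here $\tau_0>0$ is so small that $X$ is defined on $\{1\le|z|\le e^{2\tau_0}\}$ and maps this annulus into the $\ep/2$-neighborhood of $X(\partial D)$. Choose $\tau_0>\tau_1>\tau_2>\cdots>\tau_0/2$, and put $r_0=1$, $r_j=r_{j-1}e^{-\tau_j}$. Since $r_j\to0$, there is $q\ge1$ with $h(\diam\{|z|\le r_q\})<\ep/2$.

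We apply Lemma \ref{fold} $q$ times, each time with error less than $\ep/(2q)$. The $j$-th application is to the hole $\{|z|\le r_{j-1}\}$, with coordinate $z/r_{j-1}$, and with $\tau=\frac12(\tau_{j-1}+\tau_j)$ and $\tau'=\tau_j$. It replaces this hole by $\{|z|\le r_j\}$ and by $n_j$ small holes centered on $|z|=r_{j-1}$. If $n_j$ is large, these small holes lie in $\Int D$ and miss the disk required for the next application.

The small holes have diameter at most $c_j/n_j^2$, where $c_j$ does not depend on $n_j$. Given $\eta>0$, condition \eqref{gauge} provides arbitrarily small $t$ with $h(t)\le\eta\sqrt t$. For $n_j=\lceil\sqrt{c_j/t}\,\rceil$ we get
$$n_j\,h(c_j/n_j^2)\le n_j\,h(t)\le2\eta\sqrt{c_j}.$$
So we can choose $n_j$ as large as required and with $n_jh(c_j/n_j^2)<\ep/(2q)$. This gives (L\ref{shrink}.a), (L\ref{shrink}.b) and (L\ref{shrink}.c).

At each step, the values of the folded map $X^*$ on the new annulus are values already taken in $D$ by the preceding immersion. Hence (L\ref{shrink}.d) follows by induction. Finally, the small holes are even by (L\ref{fold}.b). If the errors are small enough, Remark \ref{stable} shows that the new central hole has the parity of the old one, and that the other holes keep theirs.
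\end{proof}

The next lemma is the inductive step of the Density theorem.

\begin{lemma}\label{step}
Let $P$, $F$, $L$, $X_0$ and $O_1,\ldots,O_q$ be as in Lemma \ref{mergelyan}, and let $p_0\in L\cap\Int P$. Let $h$ satisfy \eqref{gauge} and let $\ep,\lambda>0$. There exist a system of holes $\mD$ and a conformal minimal immersion $Y$ on $N=P(\mD)$ such that:
\begin{enumerate}[\rm (L\ref{step}.a)]
\item the holes are disjoint from $L$, and each $O_i$ contains at least two of them;
\item $h(\mD)<\ep$;
\item $\|Y-F\|<\ep$ on $N$;
\item $\dist_Y(p_0,\partial N)>\lambda$;
\item if $2\partial X_0$ agrees near $L$ with a null form on $P$, then all the holes are even.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{mergelyan}, Lemma \ref{shrink} and Theorem II, in this order, with errors less than $\ep/4$. Inside a hole of the first system, (L\ref{shrink}.d), (L\ref{mergelyan}.c) and (L\ref{mergelyan}.b) show that the second immersion differs from $F$ by less than $3\ep/4$. This gives (L\ref{step}.c). The other items are immediate, using Remark \ref{stable} for the last one.
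\end{proof}

\section{Density theorems for complete minimal surfaces in $\R^3$}\label{sec:density}

We now prove Theorems A and B in a more precise form. In this section $\overline M$ is either a region or all of $M'$, $M$ is its interior, and $h$ is a gauge satisfying \eqref{gauge}.

\begin{remark}\label{base}
Every region carries a null form. Indeed, immerse it smoothly in $\R^3$, take the isometric factor in the polar decomposition of the differential with respect to a conformal metric, and pass to its $(1,0)$-part.

In the theorems below we may assume that $L$ contains a point $p_0\in M$. If it does not, we add such a point to $L$, and take for $X_0$ near $p_0$ an affine conformal map with $X_0(p_0)=F(p_0)$. If $L$ was empty, the hypothesis in {\rm (L\ref{step}.e)} then holds, because $\fA$ is connected.
\end{remark}

\begin{theorem}\label{teo1}
Let $F:\overline M\to\R^3$ be a continuous map which is a conformal minimal immersion on a compact, possibly empty, set $L\subset\overline M$. Let $\ep:\overline M\to\,]0,\infty[$ be continuous. Then there exist a set $C\subset M-L$, closed in $\overline M$, and a continuous map $X:\overline M\to\R^3$ such that:
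\begin{enumerate}[\rm (a)]
\item $\|X-F\|<\ep$ on $\overline M$;
\item $X:M-C\to\R^3$ is a complete conformal minimal immersion;
\item $\mH^h(C)=0$;
\item $C$ is totally disconnected, has no isolated points, and is nonempty if $L\ne\overline M$;
\item if $L=\emptyset$, then $X$ is untwisted.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\overline M$ is compact, put $P_k=\overline M$ for all $k\ge1$. Otherwise exhaust $M$ by regions with $L\subset\Int P_1$ and $P_k\subset\Int P_{k+1}$, such that $M-P_k$ has no relatively compact component.

Starting from $F_0=F$ and $N_0=L$, we construct systems of holes $\mD_k$ in $P_k$, regions $N_k=P_k(\mD_k)$, continuous maps $F_k:\overline M\to\R^3$ and positive numbers $\ep_k<2^{-k}\min\{1,\min_{P_{k+1}}\ep\}$ such that:
\begin{enumerate}[\rm (A$_k$)]
\item the holes of $\mD_k$ miss $N_{k-1}$ and, if $k\ge2$, each hole of $\mD_{k-1}$ contains at least two of them;
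\item $h(\mD_k)<2^{-k}$;
\item $\|F_k-F_{k-1}\|<\ep_k$ on $\overline M$, and $F_k=F_{k-1}$ outside $P_{k+1}$;
\item $F_k$ is a conformal minimal immersion on $N_k$, and $\dist_{F_k}(p_0,\partial N_k)>k$;
\item in case (e), all the holes of $\mD_k$ are even for $F_k$.
\end{enumerate}
To do this, apply Lemma \ref{step} to $P_k$, $F_{k-1}$ and $N_{k-1}$. The sets $O_i$ are the interiors of the holes of $\mD_{k-1}$; for $k=1$ we take $O_1=P_1-L$ if this set is nonempty. We obtain an immersion $Y$ on $N_k$. By Tietze's theorem, $Y-F_{k-1}$ extends continuously to $\overline M$ with norm less than $\ep_k$ and support in $P_{k+1}$. Adding this extension to $F_{k-1}$ gives $F_k$.

For (E$_k$) we must check the hypothesis in (L\ref{step}.e). For $k=1$ this is Remark \ref{base}. For $k\ge2$, property (E$_{k-1}$) lets us extend the null form of $F_{k-1}$ over the holes, hence to a neighborhood of $P_{k-1}$. It then extends to $P_k$, since $P_k$ retracts by deformation onto the union of $P_{k-1}$ and a graph, and $\fA$ is connected.

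After the $k$-th step we choose a region $K_k\subset\Int N_k$ by removing a thin collar of $\partial N_k$. We require that $K_k$ contain $K_{k-1}$ (if $k\ge2$), the point $p_0$, and all points of $N_k$ at distance at least $1/k$ from $\partial N_k$, and that $\dist_{F_k}(p_0,\partial K_k)>k$. These regions exhaust the domain $\Omega=\bigcup_k\Int N_k$.

By (C$_k$), the maps $F_k$ converge uniformly to a continuous map $X$ satisfying (a). We take each $\ep_k$ sufficiently small in terms of the preceding steps. By the Cauchy estimates, $X$ is then as close to $F_k$ in $C^1(K_k)$ as we please. In particular, we can arrange that its line element is at least half that of $F_k$ on $K_k$. So $X$ is a conformal minimal immersion on $\Omega$. A divergent path starting at $p_0$ leaves every $K_k$, so its length exceeds $k/2$ for all $k$. This proves (b) with $C=M-\Omega$.

For $l>k$ the holes of $\mD_l$ cover $C\cap P_k$. Hence $C$ is closed in $\overline M$, it misses $L$, and (B$_l$) gives (c). The boundaries of the holes miss $C$, and their diameters tend to $0$. Moreover, by (A$_k$) each hole contains at least two points of $C$. This proves (d).

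In case (e), let $(U,z)$ be the interior of a hole with its coordinate. Any loop in $U-C$ is, for large $k$, homologous in $U-C$ to a combination of components of $\partial K_k$, each surrounding one hole of $\mD_k$. By (E$_k$) and Remark \ref{stable}, we can arrange that $2\partial X/dz$ is null-homotopic along these curves. Hence it lifts through $Q$ on $U-C$, and $X$ is untwisted.
\end{proof}

A proper map into a domain cannot stay uniformly close to a map with compact image in that domain. So in the next theorem the approximation takes place outside finitely many small disks.

\begin{theorem}\label{teo2}
Let $\overline M$ be compact and let $E\subset\R^3$ be a minimally convex domain. Let $F:\overline M\to E$ be a continuous map which is a conformal minimal immersion on a compact set $L$. Given a compact set $K\subset M$ and $\ep>0$, there exist a system of holes $\mD$ disjoint from $L$ with $h(\mD)<\ep$, a compact set $C$ in the interior of these holes, and a complete proper conformal minimal immersion $X:M-C\to E$ such that
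$$\|X-F\|<\ep\quad\text{on }K\cap\overline M(\mD).$$
Moreover, statements {\rm (c)}, {\rm (d)} and {\rm (e)} of Theorem \ref{teo1} hold.
\end{theorem}

\begin{proof}
Lemma \ref{step} gives the system $\mD_0=\mD$, nonempty if $L\ne\overline M$, and a conformal minimal immersion $Y_0:N_0=\overline M(\mD_0)\to E$ with $\|Y_0-F\|<\ep/2$. Put $K_0=(K\cap N_0)\cup\{p_0\}$, and let $\rho$ be as in Theorem III.

Given $Y_{k-1}$ on $N_{k-1}$, we apply Lemma \ref{shrink} and then Theorem III. We obtain a system $\mD_k$ satisfying (A$_k$) and (B$_k$), and a conformal minimal immersion $Y_k:N_k=\overline M(\mD_k)\to E$ such that:
\begin{enumerate}[\rm (I$_k$)]
\item $Y_k$ is as close as we please to $Y_{k-1}$ on $K_{k-1}$, in the $C^1$ sense if $k\ge2$;
\item $\rho\circ Y_k>k$ on $\partial N_k$, and $\dist_{Y_k}(p_0,\partial N_k)>k$;
\item $\rho\circ Y_k>\rho\circ Y_{k-1}-2^{-k}$ on $N_{k-1}$;
\item $\rho\circ Y_k>k-2$ on $N_k-K_{k-1}$, if $k\ge2$.
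\end{enumerate}
Here $K_k$ is chosen as in the previous proof, and so large that $\rho\circ Y_k>k$ on the closure of $N_k-K_k$. On $N_{k-1}-K_{k-1}$, property (IV$_k$) follows from the choice of $K_{k-1}$. On $N_k-N_{k-1}$ it follows from (II$_{k-1}$) and (L\ref{shrink}.d). In case (e), the holes remain even by (L\ref{shrink}.e) and Remark \ref{stable}, provided the compact set in Theorem III contains a curve parallel to the boundary of each hole.

If the approximations in (I$_k$) are close enough, the maps $Y_k$ converge on $\Omega=\bigcup_k\Int N_k$ to a map $X$ with values in $E$. As in Theorem \ref{teo1}, $X$ and $C=M-\Omega$ have all the stated properties, except perhaps properness. To check this, let $k\ge1$ and $p\in\Omega-K_k$. Then $p\in K_l-K_{l-1}$ for some $l>k$. By (IV$_l$), and by (III$_j$) for $j>l$, we get $\rho(X(p))\ge l-3\ge k-2$. Hence $X$ is proper.
\end{proof}

Theorem B is the case where $\overline M=M'$ is compact, $L=\emptyset$ and $F$ is constant. Taking for $E$ a ball and using Painlev\'e's theorem, we obtain the following.

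\begin{corollary}
Every compact Riemann surface contains a Cantor set of zero length whose complement is completely, properly and conformally immersed as a minimal surface in the unit ball of $\R^3$. Every bounded holomorphic function on this surface is constant.
\end{corollary}

\section{The size of the set of ends of a bounded minimal surface}\label{sec:size}

It remains to show that \eqref{gauge} cannot be weakened. We use the following removable singularity theorem, in which $\mH^{1/2}$ corresponds to the gauge $\sqrt t$.

\begin{theorem}\label{teo3}
Let $U\subset\C$ be open and let $C\subset U$ be compact with $\mH^{1/2}(C)=0$. Let $X:U-C\to\R^3$ be a bounded map with $2\partial X=Q(\psi)\,dz$, where $\psi:U-C\to\C^2$ is holomorphic. Then $\psi$ extends holomorphically to $U$, and $X$ extends harmonically.
\end{theorem}

The gradient estimate for harmonic maps bounds $\|\psi\|$ by a multiple of $\dist(\cdot,C)^{-1/2}$. This is not enough, because a curve surrounding one part of $C$ may have to pass very close to other parts. We need an estimate that tolerates small holes. In this section `$\cte$' denotes absolute constants.

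\begin{lemma}\label{local}
Let $B_r$ be the open disk of radius $r$ with a fixed center, and let $s>0$. Let $G$ be a finite union of open disks whose radii add up to at most $s$. Assume that $2\partial X=Q(\psi)\,dz$ and $\|X\|\le1$ near $\overline{B_{2s}}-G$, with $\psi$ holomorphic. Then
$$\frac1s\int_{B_s-G}\|\psi\|\,dx\,dy\le\cte(\sqrt s+\mu),\qquad\text{where }\ \mu=\int_{B_{2s}\cap\partial G}\|\psi\|\,|dz|.$$
\end{lemma}

\begin{proof}
Define $u=\psi$ on $B_{2s}-G$ and $u=0$ on $B_{2s}\cap G$. Then $\partial u/\partial\overline z$ is a measure $\nu$ on $B_{2s}$ of total variation at most $\mu$. Hence $u=u_0+u_1$ almost everywhere, where $u_0$ is holomorphic and
$$u_1(z)=\frac1\pi\int\frac{d\nu(\zeta)}{z-\zeta}.$$
Since $\int_{B_s}\|u_1\|\le\cte s\mu$, we only have to estimate $u_0$.

We select a point as in the classical proof of Bloch's theorem. Let $z_0$ maximize $\dist(z,\partial B_{3s/2})\,\|u_0(z)\|$ on $B_{3s/2}$. Write $d=\dist(z_0,\partial B_{3s/2})$, $v=u_0(z_0)$ and $\lambda=\|v\|$. Then $\|u_0\|\le2\lambda d/s$ on $B_s$, so it suffices to prove
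\begin{equation}\label{goal}
\lambda d\le\cte(\sqrt s+\mu).
\end{equation}
We have $\|u_0\|\le2\lambda$ for $|z-z_0|<d/2$. By the Schwarz lemma, $\|u_0-v\|\le\lambda/20$ on the square of side $t=d/100$ centered at $z_0$.

Let $I_y$ be the horizontal segment crossing this square at height $y$. Minkowski's inequality gives
$$\|u_1\|_{L^2(I_y)}\le\int\frac{d|\nu|(\zeta)}{\sqrt{\pi\,|y-\im\zeta|}},$$
and the average of the right side over $y$ is at most $\cte\mu/\sqrt t$. The average number of disks of $G$ that meet $I_y$ is at most $2s/t$. So some segment $I=I_y$ meets at most $6s/t$ disks and satisfies $\|u-u_0\|_{L^2(I)}\le\cte\mu/\sqrt t$.

The set $I-G$ has at most $7s/t$ components. On each of them, $\re\int Q(u)\,dx$ is a difference of two values of $X$. Therefore
\begin{equation}\label{upper}
\Big\|\re\int_IQ(u)\,dx\Big\|\le\frac{14s}t .
\end{equation}
If $\|u-u_0\|_{L^2(I)}>\lambda\sqrt t/20$, then $\lambda t\le\cte\mu$ and \eqref{goal} holds. Otherwise $\|u-v\|_{L^2(I)}\le\lambda\sqrt t/10$, and \eqref{Qnorm} gives
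$$\int_I\|Q(u)-Q(v)\|\,dx\le\sqrt2\,\|u-v\|_{L^2(I)}\|u+v\|_{L^2(I)}\le\tfrac12\lambda^2t .$$
Since $\|\re Q(v)\|=\lambda^2$, the left side of \eqref{upper} is at least $\frac12\lambda^2t$. Thus $(\lambda t)^2\le28s$, and \eqref{goal} holds again.
\end{proof}

\subsection{Proof of Theorem \ref{teo3}}

We may assume $\|X\|\le1$. Given a small $\eta>0$, cover $C$ by finitely many closed disks $\Delta_j$, each meeting $C$, with centers $p_j$ and radii $r_j>0$ such that $\sum\sqrt{r_j}<\eta$.

We merge disks in the manner of Cartan's lemma. If two or more of them lie in a closed disk of radius $r$, and the sum of their $\sqrt{r_j}$ is at least $\sqrt r$, we replace them by that disk. This does not increase $\sum\sqrt{r_j}$, and the process stops after finitely many steps. At the end:
\begin{enumerate}[\rm ({C}1)]
\item if two or more of the disks lie in a closed disk of radius $r$, then the sum of their $\sqrt{r_j}$ is less than $\sqrt r$;
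\item $\dist(\Delta_i,\Delta_j)>4\sqrt{r_ir_j}$ for $i\neq j$.
\end{enumerate}
Property (C2) follows from (C1), because $\Delta_i\cup\Delta_j$ lies in a disk of radius $r_i+r_j+\frac12\dist(\Delta_i,\Delta_j)$.

Order the disks so that $r_1\le r_2\le\cdots$. For an absolute constant $\theta\in\,]0,1/80]$ to be fixed below, put $A_j=\{r_j<|z-p_j|<(1+\theta)r_j\}$. These annuli lie in $U$ if $\eta$ is small.

\begin{claim}\label{circles}
There exist an absolute constant $\Lambda$ and open disks $D_j$, centered at $p_j$ and with $\partial D_j\subset A_j$, such that
$$\int_{\partial D_j-G_{j-1}}\|\psi\|\,|dz|\le\Lambda\sqrt{r_j},\qquad\text{where }\ G_{j-1}=D_1\cup\cdots\cup D_{j-1}.$$
\end{claim}

\begin{proof}
Suppose that $D_1,\ldots,D_{j-1}$ have been chosen. By (C2), $A_j$ meets no $\Delta_i$ with $i\ge j$. So $A_j-G_{j-1}$ is disjoint from $C$.

Let $\mathcal I$ be the set of $i<j$ such that $D_i$ meets $A_j$. For $i\in\mathcal I$ we have $\dist(\Delta_i,\Delta_j)\le2\theta r_j$, and then (C2) gives $r_i\le\theta^2r_j/4$. Hence $\Delta_i\subset\{|z-p_j|\le(1+3\theta)r_j\}$. Applying (C1) to these disks together with $\Delta_j$, we obtain
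\begin{equation}\label{sparse}
\sum_{i\in\mathcal I}\sqrt{r_i}\le\big(\sqrt{1+3\theta}-1\big)\sqrt{r_j}\le2\theta\sqrt{r_j}.
\end{equation}
Put $s=\theta r_j/10$. By \eqref{sparse}, the radii of the disks $D_i$, $i\in\mathcal I$, add up to at most $8\theta^2r_j\le s$. Moreover, $A_j\cap\partial G_{j-1}$ is contained in $\bigcup_{i\in\mathcal I}(\partial D_i-G_{i-1})$. The induction hypothesis and \eqref{sparse} give
\begin{equation}\label{mass}
\int_{A_j\cap\partial G_{j-1}}\|\psi\|\,|dz|\le2\Lambda\theta\sqrt{r_j}.
\end{equation}

Let $A_j'$ be the $s$-neighborhood of the middle circle of $A_j$. Cover it by at most $\cte/\theta$ disks of radius $s$ centered in $A_j'$, whose doubles have bounded overlap. The closures of the doubles lie in $A_j$. We apply Lemma \ref{local} to each of them, add the results, and use \eqref{mass}:
$$\frac1{2s}\int_{A_j'-G_{j-1}}\|\psi\|\,dx\,dy\le c_0\,\big(\theta^{-1/2}+\Lambda\theta\big)\sqrt{r_j}.$$
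Here $c_0$ is absolute, and independent of $\theta$ and $\Lambda$. We fix $\theta=\min\{1/80,1/(2c_0)\}$ and $\Lambda=2c_0\theta^{-1/2}$. Then the right side is at most $\Lambda\sqrt{r_j}$. The left side is the average, over the circles in $A'_j$ centered at $p_j$, of the integral in the claim. So one of these circles can be taken as $\partial D_j$.
\end{proof}

The open set $G=\bigcup_jD_j$ contains $C$ and lies within distance $3\eta^2$ of $C$. By Claim \ref{circles}, $\int_{\partial G}\|\psi\|\,|dz|\le\Lambda\eta$. Fix a smoothly bounded open set $U'$ with $C\subset U'\Subset U$. Apply Cauchy's formula in $U'-\overline G$ and let $\eta\to0$. We get
$$\psi(z)=\frac1{2\pi\ii}\int_{\partial U'}\frac{\psi(\zeta)}{\zeta-z}\,d\zeta,\qquad z\in U'-C,$$
so $\psi$ extends holomorphically. A set of zero length does not disconnect any disk. Hence $X$ differs locally from $\re\int Q(\psi)\,dz$ by a constant, and it extends harmonically. \qed

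\subsection{Proof of Theorem C}

If $h$ satisfies \eqref{gauge}, apply Theorem \ref{teo1} with $\overline M=M'$ and $L=\emptyset$.

If $h$ does not satisfy \eqref{gauge}, then $\mH^h(C)=0$ implies $\mH^{1/2}(C)=0$. In particular $C$ is totally disconnected, so the charts in Definition \ref{def:even} can be shrunk to make $C\cap U$ compact. By Theorem \ref{teo3}, a bounded untwisted conformal minimal immersion of $M'-C$ would extend harmonically to the compact surface $M'$. It would then be constant, which is absurd.

The last assertion follows by taking $h(t)=\sqrt t$, and then $h(t)=\sqrt t/\log(1/t)$ near $0$. \qed

\medskip
We finish by showing that the position of $C$ matters as well as its size.

\begin{proposition}\label{line}
Let $C\subset\R$ be a compact set of zero length. Then $\overline\C-C$ admits no bounded conformal minimal immersion in $\R^3$.
\end{proposition}

\begin{proof}
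Let $X$ be bounded and harmonic on $\overline\C-C$. The map $X(z)-X(\overline z)$ is bounded and harmonic in the upper half-plane, and its boundary values vanish almost everywhere. So it vanishes identically. Then $\partial X/\partial y=0$ on $\R-C$, and $X$ is not an immersion.
\end{proof}

\begin{remark}
Proposition \ref{line} applies to the middle-thirds Cantor set $C$, whose dimension $\log2/\log3$ exceeds $1/2$. Let $\nu$ be the Cantor measure with its sign reversed on the right half. The logarithmic potential of $\nu$ is continuous on $\overline\C$ and harmonic off $C$, and it does not extend harmonically across any point of $C$. So the existence of a bounded harmonic function that extends to no larger domain does not imply the existence of a bounded conformal minimal immersion, complete or not. This answers \cite[Problem 1.4(A)]{AF2}.
\end{remark}

\end{document}
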